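\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Wong--Zakai theorem for the iterated Brownian motion\\[1mm] and the fractional Brownian motion in Brownian time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a two-sided fractional Brownian motion in $\R^d$, $d\geq2$, with Hurst parameter $H\in(0,1)$, let $Y$ be an independent real Brownian motion, and set $Z_t=X_{Y_t}$. We smooth $Z$ at a deterministic time scale, for instance by polygonal interpolation or by convolution, and we find the limit of the differential equations driven by the smoothed path. The critical case is $H=1/2$, the iterated Brownian motion. There the solutions converge in law, without any renormalisation, to the solution of an equation with two additional noises: a Brownian motion acts along the Lie brackets of length two, and a Brownian motion in random scenery acts along the brackets of length three. The first noise is present for every smoothing. For a convolution, the second is absent if and only if the kernel is symmetric. When $H>1/2$ both noises disappear. When $H<1/2$ a renormalisation is needed, and only these two noises survive. All the limits hold in the sense of rough paths.
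\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to solve differential equations driven by the multi-dimensional fractional Brownian motion in Brownian time (fBmBt), by smoothing the noise and passing to the limit. Fix $d\geq2$. The fBmBt is the process
\begin{equation}\label{Z}
Z_t=X_{Y_t},
\end{equation}
where $X=(X^1,\ldots,X^d)$ consists of independent two-sided fractional Brownian motions of Hurst parameter $H\in(0,1)$, and $Y$ is a standard real Brownian motion independent of $X$. We take $Y$ two-sided too, so that $Z$ can be smoothed near time $0$.

We first recall what is known. For $H=1/2$, the process $Z$ is the iterated Brownian motion (iBm) of Burdzy \cite{B93}. It is self-similar of order $1/4$ and is not a semimartingale. With a stochastic calculus in view, Burdzy \cite{B94} computed its quartic variation and showed that its signed quadratic variation behaves like a Brownian motion. Khoshnevisan and Lewis \cite{KL} then obtained a Stratonovich calculus in dimension one. They avoided deterministic partitions, and sampled $Z$ at the successive times when $Y$ hits a fine grid. Weighted variations along these times were studied in \cite{NP08}, and the change-of-variable formula was extended to $H\geq1/6$ in \cite{NZ}. The step to dimension two is due to Zeineddine.

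\begin{theorem}[\cite{Zei}]\label{known}
Let $d=2$ and $f\in C_b^\infty(\R^2)$, and consider the midpoint Riemann sums of $\int_0^t\nabla f(Z_s)\cdot dZ_s$ along the Khoshnevisan--Lewis times. If $H>1/6$, they converge in probability to $f(Z_t)-f(0)$. If $H=1/6$, they converge stably, and the limit contains in addition integrals of the third derivatives of $f$ against independent Brownian motions.
\end{theorem}

Formulas in law of this kind go back to \cite{BS,N09,NRS}. They concern gradients, and so they only give access to equations whose vector fields commute. For general vector fields one needs a theorem of Wong--Zakai type \cite{WZ}. Along the Khoshnevisan--Lewis times this is a question about $X$ alone, since the sampled polygon merely runs back and forth on a polygon inscribed in $X$. For $H>1/4$, rough path theory \cite{CQ,FV} then gives the limit $u(Y_t)$, where $u$ solves the equation driven by $X$. However, this sampling uses the hidden process $Y$. We shall see that the usual approximations, which are computed from $Z$ at a deterministic time scale, behave quite differently.

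\begin{definition}\label{smoothing}
A \emph{smoothing} is a pair $(\rho,\nu)$, where $\nu$ is the Lebesgue measure on $\R$ or the counting measure on $\Z$, and $\rho:\R\to\R$ is a compactly supported Lipschitz function such that $\int\rho(t-u)\,\nu(du)=1$ for all $t$. It is \emph{symmetric} if $\rho(t_0+\cdot)$ is even for some $t_0$. We set
\[
Z^n_t=\int Z_{u/n}\,\rho(nt-u)\,\nu(du).
\]
\end{definition}

The Lebesgue measure gives the convolution of $Z$ with $n\rho(n\,\cdot)$. The counting measure with $\rho(t)=(1-|t|)_+$ gives the polygonal interpolation at the times $k/n$.

Our first result describes the iterated integrals of $Z^n$. Let $\g=\g_1\oplus\cdots\oplus\g_4$ be the free nilpotent Lie algebra of step 4 over the canonical basis $e_1,\ldots,e_d$ of $\g_1=\R^d$, and let $G=\exp\g$. The iterated integrals of a path up to order 4 form an element of $G$, its \emph{signature}. Put
\[
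\lambda_n=\min\big(1,n^{(2H-1)/4}\big),
\]
so that $\lambda_n=1$ for $H\geq1/2$, and let $\bZ^n_t$ be the signature of $\lambda_nZ^n$ on $[0,t]$. For $H\geq1/2$, let $\bX_y$ be the (Stratonovich or Young) signature of $X$ from $0$ to $y\in\R$, and let $\bar X=X$. For $H<1/2$, set $\bX_y=1$ and $\bar X=0$. We write $L_t^y$ for the local time of $Y$ at $y$ during $[0,t]$.

\begin{theorem}\label{first}
Fix a smoothing, $T>0$ and $\alpha\in(1/5,1/4)$. The following limits hold in the space $C^\alpha([0,T],G)$ of $\alpha$-H\"older rough paths.
\begin{enumerate}
\item If $H>1/2$, then $\bZ^n$ converges in probability to $(\bX_{Y_t})_{t\leq T}$.

\item If $H\leq1/2$, then $\bZ^n$ converges stably to
\begin{equation}\label{limit}
\bZ_t=\exp\Big(\int_0^t\Ad_{\bX_{Y_s}}dW_s+\frac12\int_0^t[W_s,dW_s]+\int_\R L_t^y\big(dB_y+[\bar X_y,\circ\,dB_y]\big)\Big)\,\bX_{Y_t}.
\end{equation}
Here $W=\kappa\sum_{i<j}W^{ij}[e_i,e_j]$ and $B=\Lambda\bar X+\tilde B$. The $W^{ij}$ are standard Brownian motions, and $\tilde B$ is a two-sided Brownian motion in $\g_3$ with covariance $\Sigma$. They are independent of each other and of $(X,Y)$. The number $\kappa$, the linear map $\Lambda:\R^d\to\g_3$ and the covariance $\Sigma$ depend only on $H$, $d$ and the smoothing.

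\item In (\ref{limit}), one has $\kappa>0$ for every smoothing. If the smoothing is symmetric, then $B=0$. If $\nu$ is the Lebesgue measure and the smoothing is not symmetric, then $\Sigma\neq0$.
\end{enumerate}
\end{theorem}

The process
\[
K_t=\int_\R L_t^y\,dB_y
\]
is a \emph{Brownian motion in random scenery}, in the sense of Kesten and Spitzer \cite{KS}. If all the paths involved were smooth, (\ref{limit}) would be the variation of constants formula for $d\bZ=\bZ\,(d\bar X_Y+dW+dK)$. Given vector fields $V_1,\ldots,V_d$, we therefore write the rough differential equation driven by (\ref{limit}), for $H=1/2$, as
\begin{equation}\label{eq}
dU=\sum_iV_i(U)\circ dZ^i+\kappa\sum_{i<j}[V_i,V_j](U)\circ dW^{ij}+\frac13\sum_{i,j,k}[V_i,[V_j,V_k]](U)\,dK^{ijk},
\end{equation}
where $K^{ijk}$ and $B^{ijk}$ denote coordinates in $(\R^d)^{\otimes3}$. We can now state our main result.

\begin{theorem}\label{second}
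Fix a smoothing, $T>0$, vector fields $V_1,\ldots,V_d\in C_b^\infty(\R^N,\R^N)$ and $u_0\in\R^N$. Let $U^n\in C([0,T],\R^N)$ solve the ordinary differential equation
\[
dU^n_t=\lambda_n\sum_iV_i(U^n_t)\,dZ^{n,i}_t,\qquad U_0^n=u_0.
\]
\begin{enumerate}
\item If $H>1/2$, then $U^n$ converges in probability to $u(Y_\cdot)$, where $u$ solves the Young equation $du=\sum_iV_i(u)\,dX^i$ on $\R$ with $u(0)=u_0$.

\item If $H=1/2$, then $U^n$ converges stably to the solution of (\ref{eq}). It converges in probability for every $u_0$ if and only if the $V_i$ commute. Moreover, for $\omega\in C_b^\infty(\R^d,\R^d)$ and $t>0$, the line integral $\int_0^t\omega(Z^n_s)\cdot dZ^n_s$ converges stably to
\begin{multline}\label{line}
\int_0^{Y_t}\omega(X_y)\circ dX_y+\kappa\sum_{i<j}\int_0^t(\partial_i\omega_j-\partial_j\omega_i)(Z_s)\,dW^{ij}_s\\
+\sum_{i,j,k}\int_\R L_t^y\,\partial_i\partial_j\omega_k(X_y)\circ dB^{ijk}_y.
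\end{multline}

\item If $H<1/2$, then the L\'evy areas of $Z^n$ on $[0,T]$, multiplied by $n^{H-1/2}$, have a non-degenerate Gaussian limit. In particular they are not tight. The renormalised solutions $U^n$ converge stably to the solution driven by (\ref{limit}), that is, to the solution of (\ref{eq}) without its first term.
\end{enumerate}
\end{theorem}

The three noises in (\ref{eq}) are self-similar of orders $1/4$, $1/2$ and $3/4$, and they act along brackets of lengths 1, 2 and 3. Their origin can be described as follows. At each of the $n$ time steps, $Z^n$ and the curve $X$ enclose a small loop, whose component in $\g_j$ has size $n^{-j/4}$. In $\g_2$, the reversibility of $Y$ makes these components add up like martingale increments, which gives a factor $n^{1/2}$. In $\g_3$, an asymmetric smoothing leaves a drift that depends on the part of $X$ being visited. The returns of $Y$ reinforce this drift, which gives a factor $n^{3/4}$. In $\g_4$ only the mean could contribute, and it vanishes by isotropy.

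Let us compare with the closest results. Given $X$, the fBmBt is a function of a reversible Markov process. Bass, Hambly and Lyons \cite{BHL} proved a Wong--Zakai theorem for reversible Markov processes of finite $p$-variation with $p<4$. Our case $H>1/2$ is of that nature, and the new phenomena occur at and beyond $p=4$. Deterministic drifts along brackets are a classical feature of specially chosen approximations \cite{Sus,FO} and of homogenisation \cite{DOP}. A Brownian motion along brackets was found by Hairer \cite{Hai} for mollified fractional Brownian motion of index at most $1/4$. There the noise has to be multiplied by a vanishing constant, and it disappears from the limit; see \cite{CF} for the obstruction to lifting it. Our case $H<1/2$ is an analogue of his theorem, with the additional term $K$. The process $K$ also appears in the even power variations of the iBm \cite{KL,NP08}. To our knowledge, it has not been found before as a Wong--Zakai correction. Nor do we know of an earlier example in which the polygonal approximations of a self-similar process retain the original noise and create an independent one along the brackets.

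Our proof does not use Malliavin calculus expansions of Riemann sums. We adapt the martingale approximations of Gordin \cite{Gor} and of Kipnis and Varadhan \cite{KV}, and we insert the resulting corrector into an exact factorisation in the group $G$.

The paper is organised as follows. Section 2 contains the framework, the results that we quote, the notation and some technical lemmas. Theorem \ref{first} is proved in Section 3 and Theorem \ref{second} in Section 4. Section 5 is devoted to the Gaussian estimates of Lemma \ref{big}.

\section{Framework, preliminaries, notation and technical lemmas}

\subsection{The framework of Theorem \ref{first}}

We regard $\g$ and $G$ as subsets of the truncated tensor algebra $\bigoplus_{j=0}^4(\R^d)^{\otimes j}$, with $[a,b]=ab-ba$ and $\Ad_\bx a=\bx a\bx^{-1}$. The projection on the level $j$ is $\pi_j$, and the dilation $\delta_\lambda$ multiplies this level by $\lambda^j$. We write $|\bx|$ for the Carnot--Carath\'eodory norm on $G$. It is symmetric, subadditive and comparable to $\max_j|\pi_j\log\bx|^{1/j}$. For a path in $G$ we put $\bx_{s,t}=\bx_s^{-1}\bx_t$, and we call the path $\alpha$-H\"older if $|\bx_{s,t}|\leq C|t-s|^\alpha$. For $y<0$, the signature from $0$ to $y$ is the inverse of the signature on $[y,0]$.

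A sequence $A_n$ converges \emph{stably} to $A$ if $(X,Y,A_n)$ converges in law to $(X,Y,A)$. The convergence then holds jointly with any measurable function of $(X,Y)$.

For smooth $F$, the Stratonovich integral $S_y=\int_0^yF(\bar X_u)\circ dB_u$ is a semimartingale in $|y|$ on each half-line. For deterministic $\ell\in L^2(\R)$ with compact support, $\int\ell(y)F(\bar X_y)\circ dB_y$ means $\int\ell\,dS$. Since $Y$ is independent of $(X,B)$, this defines the integrals against $L_t^y$ in (\ref{limit}) and (\ref{line}).

\subsection{Some preliminary results}

We use three facts on rough paths, from Appendix A and Chapters 9 and 10 of \cite{FV}.

\begin{enumerate}
\item[(R1)] Let $\bx^n$ be continuous processes in a free nilpotent group, started at $1$, with $\|\,|\bx^n_{s,t}|\,\|_q\leq C_q|t-s|^\beta$ for all $q<\infty$. For $\alpha<\beta$, their $\alpha$-H\"older norms are bounded in every $L^q$, and their laws are tight in $C^\alpha$. Hence convergence at finitely many times, in law or in probability, implies the same convergence in $C^\alpha$.

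\item[(R2)] If $\alpha>1/3$, an $\alpha$-H\"older path in the group of step 2 has a unique $\alpha$-H\"older lift to $G$. The lift is a continuous map, and it multiplies the H\"older norm at most by a constant.

\item[(R3)] Let $\bx\in C^\alpha([0,T],G)$ with $\alpha>1/5$, and let $V_i\in C_b^\infty$. The solution of the equation driven by $\bx$ is the unique path with given initial value such that
\[
U_t-U_s=\sum_{j=1}^4\sum_{i_1,\ldots,i_j}(V_{i_1}\cdots V_{i_j}\mathrm{Id})(U_s)\,\bx_{s,t}^{i_1\ldots i_j}+O(|t-s|^{5\alpha}).
\]
It depends continuously on $(U_0,\bx)$. It is the classical solution when $\bx$ is the signature of a Lipschitz path, of a path in the Young regime, or of a Brownian motion.
\end{enumerate}

We also use two limit theorems.

\begin{enumerate}
\item[(P1)] \cite[Theorem 7.1.4]{EK} Consider vector martingales started at $0$. If their largest jump on compact intervals tends to $0$ in $L^1$, and their quadratic covariation at each time $t$ tends in probability to $tQ$ with $Q$ deterministic, then they converge in law to a Brownian motion of covariance $Q$.

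\item[(P2)] (Peccati--Tudor, see \cite[Theorem 6.2.3]{NP}.) Consider random vectors with converging covariances, each of whose coordinates lies in a fixed Wiener chaos. If every coordinate has a Gaussian limit, then the vectors have a Gaussian limit.
\end{enumerate}

Finally, all $L^q$ norms are equivalent on a finite sum of Wiener chaoses \cite{NP}.

\subsection{Notation}

From now on $h=\max(H,1/2)$ and $\e=n^{-1/2}$. The norm $\|\cdot\|_q$ is that of $L^q(\Omega)$, where $q\in[2,\infty)$ is arbitrary. Constants $C$ may depend on $q$. We set
\[
X^{(n)}_y=\e^{-H}X_{\e y},\qquad Y^{(n)}_t=\e^{-1}Y_{t/n},
\]
so that $(X^{(n)},Y^{(n)})$ has the law of $(X,Y)$. Let $\F_t$ be generated by $X$ and $(Y_s)_{s\leq t}$.

A \emph{scenery} is a continuous function $x:\R\to\R^d$ of polynomial growth. A \emph{clock} is a continuous function $w:\R\to\R$ with $w(0)=0$. We write $\theta_yx=x(y+\cdot)$, and $x^{\otimes j}(u)=x(u_1)\otimes\cdots\otimes x(u_j)$ for $u\in\R^j$.

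\begin{definition}
A \emph{form of degree $j\geq1$}, with values in a finite-dimensional space, is a map
\[
c(x,w)=\int_{\R^j}\mu_w(du)\,x^{\otimes j}(u).
\]
Here $\mu_w$ is a matrix-valued measure which, for some $R$, is a measurable function of $w|_{[-R,R]}$. We require that, for every $p$, the integral $\int(1+|u|)^p|\mu_w|(du)$ be bounded by a polynomial in $\sup_{[-R,R]}|w|$. The form is called
\begin{itemize}
\item \emph{invariant} if it is unchanged when a constant vector is added to $x$;
\item \emph{$t$-adapted} if it depends on $w$ only through $w|_{(-\infty,t]}$;
\item \emph{spatial} if it does not depend on $w$;
\item \emph{equivariant} if it is tensor-valued and $c(Ox,w)=O\cdot c(x,w)$ for all $O\in O(d)$.
\end{itemize}
\end{definition}

For a form $c$ and a spatial form $g$, we put
\[
c_k(x,w)=c\big(\theta_{w(k)}x,\ w(k+\cdot)-w(k)\big),\qquad g^y(x)=g(\theta_yx).
\]
When the arguments are omitted, they are $(X,Y)$ unless otherwise stated. The following operations turn forms into forms, and preserve invariance and equivariance: products (the degrees add up), the shift $c\mapsto c_k$, integration of $w|_{[0,\infty)}$ against the Wiener measure, convolution of $y\mapsto g^y$ with a Schwartz function, and the integrals $\int_0^{w(1)}g^u\,du$ and $\int_0^1g^{w(t)}dt$. The processes $X$ and $Y$ are independent and have stationary increments. So, for invariant forms, $(c_k)_{k\in\Z}$ and $(g^y)_{y\in\R}$ are stationary and have moments of all orders.

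For a form $c$ and $x\in C_c^\infty$, define
\[
\langle c\rangle(x)=\int_\R E\,c(\theta_yx,Y)\,dy.
\]
This integral converges absolutely. Integrating first in $y$, and using $EY_1=0$, we get
\begin{equation}\label{rules}
\langle c_1\rangle=\langle c\rangle,\qquad\Big\langle\int_0^1g^{w(t)}dt\Big\rangle=\langle g\rangle,\qquad\Big\langle\int_0^{w(1)}g^u\,du\Big\rangle=0.
\end{equation}

Lastly, fix an even probability density $\tau\in C_c^\infty(\R)$, and let $\xi_y=\int x(y+u)\tau(u)\,du$ be the mollified scenery. Its derivative $\xi'_0$ is an invariant spatial form of degree 1.

\subsection{Some technical lemmas}

\begin{lemma}\label{sym}
The only $O(d)$-invariant element of $\g_2$ or $\g_4$ is $0$. In particular, an equivariant form with values in $\g_2$ or $\g_4$ has mean zero.
\end{lemma}

\begin{proof}
The invariant tensors of orders 2 and 4 are spanned by $\sum e_ie_i$ and by $\sum e_ie_ie_je_j$, $\sum e_ie_je_ie_j$, $\sum e_ie_je_je_i$. They are unchanged when the order of the factors is reversed, whereas this reversal acts on $\g_j$ as $(-1)^{j-1}$. The second claim follows because the law of $X$ is $O(d)$-invariant.
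\end{proof}

The next lemma is a variant of Gordin's decomposition. In this lemma and the following one, the forms that we construct are equivariant whenever the given form is.

\begin{lemma}\label{gordin}
Let $c$ be an invariant 1-adapted form. There are invariant forms $\zeta$, $g$ and $b$ of the same degree, respectively 1-adapted, spatial and 0-adapted, such that
\begin{equation}\label{dec}
c_k=\zeta_k+\int_k^{k+1}g^{w(t)}dt+b_k-b_{k+1},
\end{equation}
and $E[\zeta_k(x,Y)\,|\,\F_k]=0$ for all $k\geq0$ and all sceneries $x$. Moreover $\langle g\rangle=\langle c\rangle$.
\end{lemma}

\begin{proof}
Choose an integer $R$ such that $c$ depends only on $w|_{[-R,1]}$, and put $f(x)=E\,c_R(x,Y)$. By the Markov property, $E[c_{k+R}|\F_k]=f^{Y_k}$. Let $\chi$ be the Schwartz function with Fourier transform $(\eta^2/2)/(e^{\eta^2/2}-1)$. If $p_t$ denotes the heat kernel, then $\int_0^1p_t*\chi\,dt=p_1$, as one sees on the Fourier transforms. Hence $g=\int\chi(u)f^u\,du$ satisfies
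\[
E\Big[\int_k^{k+1}g^{Y_t}dt\,\Big|\,\F_k\Big]=E[f^{Y_{k+1}}|\F_k]=E[c_{k+R+1}|\F_k].
\]
Set $b=\sum_{l=0}^RE[c_l|\F_0]$, so that $b_k=\sum_{l=0}^RE[c_{k+l}|\F_k]$, and define $\zeta$ by (\ref{dec}). We have $E[b_k-b_{k+1}|\F_k]=E[c_k-c_{k+R+1}|\F_k]$, and therefore $E[\zeta_k|\F_k]=0$. The last claim follows from (\ref{rules}).
\end{proof}

We always take the measure $\mu$ of a spatial form symmetric under simultaneous permutations of the variables and of the tensor factors. By polarisation, it is then unique. For $u\in\R^j$, let $\bar u$ be the mean of the coordinates, and let $u+s$ be the vector obtained by adding $s\in\R$ to each coordinate. We denote by $\mu^\circ$ the image of $\mu$ under $u\mapsto u-\bar u$.

\begin{lemma}\label{cob}
Let $g$ be an invariant spatial form of degree $j\geq2$. Then $\langle g\rangle=0$ if and only if $\mu^\circ=0$. In this case $g^y=\frac{d}{dy}J^y$ for an invariant spatial form $J$ of degree $j$.
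\end{lemma}

\begin{proof}
We have $\langle g\rangle(x)=\iint\mu^\circ(du)\,x^{\otimes j}(u+y)\,dy$. The image of $\mu^\circ\otimes dy$ under $(u,y)\mapsto u+y$ is a symmetric measure on $\R^j$, and it vanishes only if $\mu^\circ$ does. Polarisation gives the equivalence.

Suppose that $\mu^\circ=0$, and set $J(x)=\int\mu(du)\int_0^{\bar u}x^{\otimes j}(u-\bar u+s)\,ds$. Then
\[
\frac{d}{dy}J^y=\int\mu(du)\big(x^{\otimes j}(u+y)-x^{\otimes j}(u-\bar u+y)\big)=g^y.
\]
It remains to check invariance. For a constant $v\in\R^d$, put $D(x)=J(x+v)-J(x)-J(v)$. Since $g$ is invariant, $D(\theta_yx)$ does not depend on $y$. If $x$ has compact support, it tends to $0$ as $y\to\infty$, so $D(x)=0$. By dominated convergence, $D$ vanishes on all sceneries. The choice $x=v$ gives $(2^j-2)J(v)=0$, and so $J(x+v)=J(x)$.
\end{proof}

The estimates that rely on the law of $X$ are collected in the following lemma.

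\begin{lemma}\label{big}
Let $g$ be an invariant spatial form. Let $r\geq1$, and let $\ell\in L^2(\R)$ be deterministic and supported in $[-r,r]$.
\begin{enumerate}
\item One has $\big\|\int\ell(y)(g^y-Eg^0)\,dy\big\|_q\leq Cr^{h-1/2}\|\ell\|_{L^2}$.
\end{enumerate}
Assume in addition that $g$ is equivariant, of degree 3 and $\g_3$-valued.
\begin{enumerate}
\item[2.] One has $\big\|\int\ell(y)[\xi_y-\xi_0,g^y]\,dy\big\|_q\leq Cr^{2h-1/2}\|\ell\|_{L^2}$.

\item[3.] If $H\leq1/2$, then for every finitely supported real sequence $(\ell_i)$,
\[
\Big\|\sum_i\ell_i\int_{ir}^{(i+1)r}[\xi_u-\xi_{ir},g^u]\,du\Big\|_2^2\leq Cr^2\sum_i\ell_i^2.
\]

\item[4.] If $H\leq1/2$, then the finite-dimensional marginals of
\begin{equation}\label{Bn}
B^n_y=\e^{1/2}\int_0^{y/\e}g^u(X^{(n)})\,du
\end{equation}
converge in law, jointly with $X$, to those of $\Lambda\bar X+\tilde B$. Here $\Lambda$ is linear and $O(d)$-equivariant, and $\tilde B$ is a two-sided Brownian motion independent of $X$. If $\langle g\rangle\neq0$, then the covariance $\Sigma$ of $\tilde B$ is not zero.
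\end{enumerate}
\end{lemma}

\begin{proof}
See Section 5.
\end{proof}

\begin{lemma}\label{lln}
For an invariant 1-adapted form $c$ and $m\geq1$,
\[
\Big\|\sum_{k=0}^{m-1}(c_k-Ec_0)\Big\|_q\leq Cm^{(1+h)/2}.
\]
\end{lemma}

\begin{proof}
Sum (\ref{dec}), noting that $Eg^0=Ec_0$. The martingale is $O(m^{1/2})$ in $L^q$ by Burkholder's inequality, and $b_0-b_m$ is $O(1)$. The remaining term is $\int L_m^y(g^y-Eg^0)\,dy$. By scaling, $\|L_m\|_{L^2}$ is $O(m^{3/4})$ and $\sup_{[0,m]}|Y|$ is $O(m^{1/2})$ in every $L^q$. We conclude by applying Lemma \ref{big}(1) conditionally on $Y$.
\end{proof}

\section{Proof of Theorem \ref{first}}

A translation of $\rho$ shifts the time of $Z^n$ by $O(1/n)$. Since $T$ and $\alpha$ are arbitrary, this does not affect the statement. We may thus assume that $\rho$ is supported in $[0,R]$ for an integer $R\geq1$. For a scenery $x$ and a clock $w$, put
\[
z_t=\int x(w(u))\,\rho(t-u)\,\nu(du),
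\]
and let $\Gamma_{s,t}$ be the signature of $z$ on $[s,t]$. Then $z_t$ depends on the clock only through $w|_{[t-R,t]}$. Since $\lambda_n=\e^{h-H}$, we have
\begin{equation}\label{scaling}
\bZ^n_t=\delta_{\e^h}\Gamma_{0,nt}(X^{(n)},Y^{(n)}).
\end{equation}
We proceed in eight steps. Sums over $k<m$ start at $k=0$.

\subsection{\underline{Step 1}: A corrector for the area}

Consider the following loop. It goes straight from $\xi_0$ to $z_0$, follows $z$ up to time 1, goes straight to $\xi_{w(1)}$, and returns to $\xi_0$ along $\xi$. The second level of its signature is
\begin{equation}\label{a}
a=\frac12[\xi_0,z_0]+\frac12\int_0^1[z_t,\dot z_t]\,dt-\frac12[\xi_{w(1)},z_1]-\frac12\int_0^{w(1)}[\xi_u,\xi'_u]\,du.
\end{equation}
This is an invariant, equivariant and 1-adapted form of degree 2.

We claim that $\langle a\rangle=0$. By (\ref{rules}), only the second term of (\ref{a}) can contribute. It is a superposition, with deterministic weights, of the brackets $[x(w(u)),x(w(v))]$. For $x\in C_c^\infty$, the integral $\int[x(y+Y_u),x(y+Y_v)]\,dy$ is an odd function of $Y_v-Y_u$. Its mean is zero, which proves the claim.

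By Lemmas \ref{gordin} and \ref{cob}, the form $a$ has a decomposition (\ref{dec}) whose spatial term is a derivative $\frac{d}{dy}J^y$. With the form $b$ of this decomposition, set $\varphi=2J$ and
\begin{equation}\label{psi}
\psi_k=a_k-\int_{w(k)}^{w(k+1)}\varphi^u\,du-b_k+b_{k+1}.
\end{equation}
Then $\psi=\psi_0$ is an invariant, equivariant and 1-adapted form of degree 2, with values in $\g_2$. For $w=Y$, It\^o's formula gives $\psi_k=\zeta_k-\int_k^{k+1}\varphi^{Y_t}dY_t$. Therefore
\begin{equation}\label{mart}
E[\psi_k(x,Y)\,|\,\F_k]=0\quad\text{for all $k\geq0$ and all sceneries $x$.}
\end{equation}

\subsection{\underline{Step 2}: A key algebraic identity}

Define a path $\bxi$ in $G$ and elements $P_k,\Pi_k$ of $G$ by
\begin{gather*}
\frac{d}{dy}\bxi_y=\bxi_y(\xi'_y+\varphi^y),\qquad\bxi_0=1,\\
P_k=\exp(z_k-\xi_{w(k)}-b_k),\qquad\Pi_k=P_k\,\Gamma_{k,k+1}\,P_{k+1}^{-1}\,\bxi_{w(k+1),w(k)}.
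\end{gather*}
If $b$ and $\varphi$ were zero, $\Pi_0$ would be the signature of the loop of Step 1. Since $\g_2$ is central modulo the levels 3 and 4, formula (\ref{psi}) shows that
\[
\log\Pi_k=\psi_k+c_k+c'_k,
\]
where $c$ and $c'$ take values in $\g_3$ and $\g_4$. They are invariant, equivariant and 1-adapted forms of degrees 3 and 4. Multiplying the identities $P_k\Gamma_{k,k+1}P_{k+1}^{-1}=\Pi_k\bxi_{Y_k,Y_{k+1}}$, we obtain
\begin{equation}\label{factor}
\Gamma_{0,m}=P_0^{-1}\,\Theta_m\,\bxi_{Y_m}\,P_m,\qquad\text{where}\quad\Theta_m=\prod_{k<m}\bxi_{Y_k}\Pi_k\bxi_{Y_k}^{-1}.
\end{equation}
In $\g_2\oplus\g_3\oplus\g_4$, only brackets of two elements of $\g_2$ can be non-zero. So the Campbell--Hausdorff formula reduces to
\[
\log\Theta_m=\sum_{k<m}\Ad_{\bxi_{Y_k}}\psi_k+\frac12\sum_{k<l<m}[\psi_k,\psi_l]+\sum_{k<m}\big(c_k+[\xi_{Y_k}-\xi_0,c_k]+c'_k\big).
\]

We now apply Lemma \ref{gordin} to $c$, and write
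\[
c_k=\tilde\zeta_k+\int_k^{k+1}g^{Y_t}dt+\tilde b_k-\tilde b_{k+1}.
\]
In the rest of this section, $g$ denotes this spatial form of degree 3. It has mean zero, since it is odd in $X$. Summation by parts and the occupation formula give
\begin{equation}\label{key}
\log\Theta_m=\sum_{k<m}\Ad_{\bxi_{Y_k}}\psi_k+\frac12\sum_{k<l<m}[\psi_k,\psi_l]+\int L_m^y\big(g^y+[\xi_y-\xi_0,g^y]\big)dy+\mathcal R^3_m+\mathcal R^4_m.
\end{equation}
The remainders lie in $\g_3$ and $\g_4$, and are given by
\begin{align*}
\mathcal R^3_m&=\sum_{k<m}\tilde\zeta_k+\tilde b_0-\tilde b_m,\\
\mathcal R^4_m&=\sum_{k<m}[\xi_{Y_k}-\xi_0,\tilde\zeta_k]-[\xi_{Y_m}-\xi_0,\tilde b_m]\\
&\quad+\sum_{k<m}\Big(c'_k+[\xi_{Y_{k+1}}-\xi_{Y_k},\tilde b_{k+1}]-\int_k^{k+1}[\xi_{Y_t}-\xi_{Y_k},g^{Y_t}]\,dt\Big).
\end{align*}
The terms of the last sum are the shifts of an invariant equivariant $\g_4$-valued form, so Lemmas \ref{sym} and \ref{lln} apply to it. The other two sums are martingales, and $\|\xi_{Y_k}-\xi_0\|_q\leq Ck^{H/2}$. Hence
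\begin{equation}\label{rem}
\|\mathcal R_m^3\|_q\leq Cm^{1/2},\qquad\|\mathcal R_m^4\|_q\leq Cm^{(1+h)/2}.
\end{equation}

\subsection{\underline{Step 3}: Study of the path $\bxi$}

Set $\bX^n_y=\delta_{\e^h}\bxi_{y/\e}(X^{(n)})$. We claim that
\begin{equation}\label{ref}
\|\,|\bxi_y|\,\|_q\leq C(1+|y|)^h,\quad\text{and}\quad\bX^n\to\bX\ \text{locally uniformly in probability.}
\end{equation}
We have $\pi_1\bxi_r=\xi_r-\xi_0$ and
\[
\pi_2\log\bxi_r=\frac12\int_0^r[\xi_u-\xi_0,\xi'_u]\,du+\int_0^r\varphi^u\,du.
\]
For $0\leq r\leq1$, both levels are $O(r)$ in $L^q$. Let $r\geq1$. The first level is $O(r^H)$. The integral of $\varphi$ is $O(r^h)$ by Lemmas \ref{sym} and \ref{big}(1). The other integral is made of terms $\int_0^r(\xi^i_u-\xi^i_0)\,d\xi^j_u$ with $i\neq j$. Lemma \ref{big}(1), applied conditionally on $X^i$, shows that these are $O(r^{H+h})$.

Put $\beta=\max(3/8,(H+h)/2)\leq h$. The path $\bxi$ has stationary increments. By the above bounds, the step 2 projections of the paths $(\delta_{r^{-\beta}}\bxi_{ry})_{|y|\leq1}$ satisfy the assumption of (R1) with exponent $\min(\beta,1/2)>1/3$, uniformly in $r\geq1$. Moreover $\bxi$ is locally $1/2$-H\"older in $G$, because its logarithmic derivative is continuous and lies in $\g_1\oplus\g_2$. It is thus the lift of its projection, and (R2) gives
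\[
\Big\|\sup_{|y|\leq r}|\bxi_y|\Big\|_q\leq Cr^\beta,\qquad r\geq1.
\]
This proves the bound in (\ref{ref}). If $H<1/2$, then $\beta<h$, and it also proves that $\bX^n\to1$.

If $H\geq1/2$, then $\beta=h=H$. The contribution of $\varphi$ to $\pi_2\bX^n_y$ is $O(\e^H)$. Apart from it, the first two levels of $\bX^n_y$ are those of the signature of $X$ mollified at scale $\e$. They converge in probability to those of $\bX_y$, by \cite[Chapter 15]{FV} for $H=1/2$ and by the continuity of the Young integral for $H>1/2$. We conclude by (R1) and (R2).

\subsection{\underline{Step 4}: Moment bounds, and proof of part 1}

By (\ref{ref}) and independence, $\|\,|\bxi_{Y_k}|\,\|_q\leq Ck^{h/2}$. We estimate the terms of (\ref{key}) in $L^q$. By (\ref{mart}) and Burkholder's inequality, the level $j$ of the first sum is $O(m^{1/2+(j-2)h/2})$, and the second sum is $O(m)$. As in the proof of Lemma \ref{lln}, parts 1 and 2 of Lemma \ref{big} show that the levels 3 and 4 of the integral are $O(m^{(1+h)/2})$ and $O(m^{1/2+h})$. Together with (\ref{rem}), this yields
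\begin{equation}\label{theta}
\|\pi_j\log\Theta_m\|_q\leq Cm^{jh/2}\,m^{1/2-h},\qquad j=2,3,4.
\end{equation}
The sequence $(P_k)$ is stationary and has all moments. So (\ref{factor}) gives $\|\,|\Gamma_{0,m}|\,\|_q\leq Cm^{h/2}$. The law of $\Gamma_{k,k+m}$ does not depend on $k\in\Z$. Also, $\|\dot z_t\|_q\leq C$ for almost every $t$, so that $\|\,|\Gamma_{s,t}|\,\|_q\leq C|t-s|$. Subadditivity and (\ref{scaling}) now give
\begin{equation}\label{tight}
\|\,|\bZ^n_{s,t}|\,\|_q\leq C|t-s|^{h/2}\quad\text{for all $n$, $s$ and $t$.}
\end{equation}
In view of (R1), it suffices to prove parts 1 and 2 at finitely many times. With $m=\lfloor nt\rfloor$, formulas (\ref{scaling}), (\ref{factor}) and (\ref{ref}) show that
\begin{equation}\label{reduce}
\bZ^n_t-\big(\delta_{\e^h}\Theta_m(X^{(n)},Y^{(n)})\big)\,\bX_{Y_t}\to0\quad\text{in probability.}
\end{equation}
If $H>1/2$, then $\delta_{\e^h}\Theta_m\to1$ by (\ref{theta}), and part 1 follows. From now on $H\leq1/2$, so that $h=1/2$.

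\subsection{\underline{Step 5}: Convergence of the two noises}

Let $B^n$ be given by (\ref{Bn}), and set $M^n_t=\e\sum_{k<\lfloor nt\rfloor}\psi_k(X^{(n)},Y^{(n)})$. The law of $\psi_0$ is unchanged by permutations and sign changes of the coordinates of $\R^d$. Hence its coefficients in the basis $([e_i,e_j])_{i<j}$ are uncorrelated and have a common variance. We call this variance $\kappa^2$.

Consider the martingale $(Y_{\lfloor nt\rfloor/n},M^n_t)$. Apply Lemma \ref{lln} to the forms $\psi\otimes\psi$ and $w(1)\psi$, the second of which has mean zero by Lemma \ref{sym}. It shows that the quadratic covariation of this martingale converges in $L^1$ to that of $(Y,W)$. Its largest jump on $[0,T]$ tends to $0$ in $L^1$, since $\psi_0\in L^4$.

Every subsequence has a further subsequence along which these convergences hold, almost surely, in $L^1$ of the conditional law given $\F_0$. By (P1), the conditional law of $(Y|_{[0,T]},M^n)$ given $\F_0$ therefore converges in probability to the law of $(Y|_{[0,T]},W)$. Now $X$, $B^n$ and $Y|_{(-\infty,0]}$ are $\F_0$-measurable. Combining this with Lemma \ref{big}(4), we obtain
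\begin{equation}\label{noises}
(M^n,B^n)\to(W,B)\quad\text{stably, in the finite-dimensional sense,}
\end{equation}
with $W$ and $B$ as in the statement.

\subsection{\underline{Step 6}: Proof of part 2}

Write $\bar X^n=\pi_1\bX^n$, $\Delta_k=M^n_{(k+1)/n}-M^n_{k/n}$ and $m=\lfloor nt\rfloor$. By (\ref{key}) and (\ref{rem}), up to an error which tends to $0$ in $L^2$, the variable $\delta_{\sqrt\e}\log\Theta_m(X^{(n)},Y^{(n)})$ equals
\begin{equation}\label{three}
\sum_{k<m}\Ad_{\bX^n_{Y_{k/n}}}\Delta_k+\frac12\sum_{k<m}[M^n_{k/n},\Delta_k]+\int L^y_{m/n}\big(dB^n_y+[\bar X^n_y,dB^n_y]\big).
\end{equation}
We approximate these terms by Riemann sums of a fixed mesh $\sigma\in(0,1)$, for $n\geq\sigma^{-2}$.

By (\ref{ref}), stationarity and Burkholder's inequality, the increments of $\bX^n_{Y_{k/n}}$ and of $M^n_{k/n}$ between $k$ and $l$ are $O((|k-l|/n)^{1/4})$ in every $L^q$. The $\Delta_k$ are martingale differences of size $O(\e)$ in $L^4$. Therefore, freezing the integrands of the two sums on time intervals of length $\sigma$ costs $O(\sigma^{1/4})$ in $L^2$.

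For the third term, condition on $Y$. Let $\ell_i$ be the mean of $L_t^y$ over $y\in[i\sigma,(i+1)\sigma)$, and let $\ell^\sigma$ be the corresponding step function. We use parts 1 and 2 of Lemma \ref{big} to replace $L_{m/n}$ by $\ell^\sigma$, and then part 3 with $r=\sigma/\e$. After rescaling, this shows that the third term differs from
\[
\sum_i\ell_i\Big(B^n_{(i+1)\sigma}-B^n_{i\sigma}+\big[\bar X^n_{i\sigma},B^n_{(i+1)\sigma}-B^n_{i\sigma}\big]\Big)
\]
by a variable whose conditional $L^2$ norm is at most
\[
C\Big(2+\sup_{[0,t]}|Y|\Big)^{1/2}\|L_{m/n}-\ell^\sigma\|_{L^2}+C\sigma^{1/2}\|L_t\|_{L^2}.
\]
By the continuity of local time, this tends to $0$ as $n\to\infty$ and then $\sigma\to0$.

For fixed $\sigma$, it follows from (\ref{ref}) and (\ref{noises}) that all these Riemann sums converge stably, jointly at finitely many times $t$, to the same sums built from $\bX$, $W$ and $B$. As $\sigma\to0$, the latter converge in probability to the integrals in (\ref{limit}). Indeed, on either half-line, the limit of the sums $\sum_i\ell_i[\bar X_{i\sigma},B_{(i+1)\sigma}-B_{i\sigma}]$ differs from the Stratonovich integral by a multiple of $\sum_j[e_j,\Lambda e_j]$, which is zero by Lemma \ref{sym}. So (\ref{three}) converges stably to the exponent in (\ref{limit}). With (\ref{tight}) and (\ref{reduce}), this proves part 2.

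\subsection{\underline{Step 7}: The constant $\kappa$ is positive}

Suppose that $\kappa=0$, so that $\psi_k(X,Y)=0$ almost surely for all $k$. Choose $x\in C_c^\infty$ with $x(0)=0$, $x(1)=e_1$ and $x(2)=e_2$. This function belongs to the Cameron--Martin space of $X$. Hence $\psi_k(X+sx,Y)=0$ almost surely for every $s$. Taking the coefficient of $s^2$, we get $\psi_k(x,Y)=0$ almost surely.

For this scenery, let $A(w)=\int_0^m[z_t,\dot z_t]\,dt$. Choose $R'\geq R$ such that $b$ depends only on $w|_{[-R',0]}$, and take $m>R'+6R$. Summing (\ref{psi}) over $k<m$ and using (\ref{a}), we see that $A(Y)$ is almost surely a function of the values of $Y$ outside $(0,m-R')$. Let $v$ be smooth with compact support in this interval. By the Cameron--Martin theorem for $Y$, we have $A(Y+v)=A(Y)$ almost surely. Since $A$ is continuous and the Wiener measure has full support, it follows that $A(v)=A(0)=0$. By dominated convergence, this extends to
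\[
v=\mathbf 1_{[R,3R)}+2\cdot\mathbf 1_{[3R,5R)}.
\]
For this $v$, however, $z$ visits $0$, $e_1$, $e_2$ and $0$ in turn. Between two consecutive visits it is an affine combination of the two points concerned, so it stays on the line through them. Thus $A(v)=[e_1,e_2]\neq0$, a contradiction.

\subsection{\underline{Step 8}: Vanishing and non-vanishing of $B$}

For a smooth $\omega:\R^d\to\R^d$ and $p\in\R^d$, define a linear functional $\Omega_p$ on the truncated tensor algebra by
\begin{equation}\label{Omega}
\Omega_p(1)=0,\qquad\Omega_p(e_{i_1}\cdots e_{i_j})=\partial_{i_1}\cdots\partial_{i_{j-1}}\omega_{i_j}(p).
\end{equation}
In this step, the coordinates of $\omega$ are homogeneous quadratic polynomials. Then $\Omega_p(\bx)$ is exactly the integral of $\omega$ along any path which starts from $p$ and has signature $\bx$. Every element of $G$ is a signature, so $\Omega_p(\bx\bx')=\Omega_p(\bx)+\Omega_{p+\pi_1\bx}(\bx')$ on $G$. Applied to the identity $P_0\Gamma_{0,1}=\Pi_0\bxi_{w(1)}P_1$, this gives
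\[
\Omega_{\xi_0}(P_0)+\int_0^1\omega(z_t)\cdot\dot z_t\,dt=\Omega_{\xi_0}(\psi_0)+\Omega_0(c_0)+\int_0^{w(1)}\Omega_{\xi_u}(\xi'_u+\varphi^u)\,du+\Omega_{\xi_{w(1)}}(P_1).
\]
Each term is a form of degree 3. By (\ref{rules}), (\ref{mart}) and $\langle c\rangle=\langle g\rangle$, we obtain
\begin{equation}\label{flux}
\Omega_0(\langle g\rangle)=\int_0^1\phi(t)\,dt,\qquad\text{where}\quad\phi(t)=\big\langle\omega(z_t)\cdot\dot z_t\big\rangle.
\end{equation}
The function $\phi$ is 1-periodic. As $\omega$ varies, the functionals $\Omega_0$ separate the points of $\g_3$. Indeed, an element which they all annihilate is antisymmetric in its first two indices. Being also invariant under reversal, it is totally antisymmetric. Reversal then changes its sign, so it is zero.

\medskip\noindent\underline{Symmetric smoothings.} Suppose that $\rho(t_0+\cdot)$ is even. Replacing $Y$ by $Y_{-\cdot}$ changes $z_t$ into $z_{2t_0-t}$, so $\phi(t)=-\phi(2t_0-t)$. The integral of $\phi$ over a period vanishes, and hence $\langle g\rangle=0$. By Lemma \ref{cob}, $\|B^n_y\|_2\leq C\e^{1/2}$. Thus $B=0$.

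\medskip\noindent\underline{Convolutions.} Let $\nu$ be the Lebesgue measure, and suppose that $\Sigma=0$. We must show that the smoothing is symmetric. By Lemma \ref{big}(4), we have $\langle g\rangle=0$. Take $\omega(p)=(p^1)^2e_2$ in (\ref{flux}). By Fourier inversion, for every $x\in C_c^\infty$,
\[
\int_{\{\eta_1+\eta_2+\eta_3=0\}}\widehat{x^1}(\eta_1)\,\widehat{x^2}(\eta_2)\,\widehat{x^1}(\eta_3)\,\mathcal T(\eta)\,d\eta=0,
\]
where
\[
\mathcal T(\eta)=\int_{\R^3}\rho(t_1)\rho'(t_2)\rho(t_3)\,E\,e^{i(\eta_1Y_{t_1}+\eta_2Y_{t_2}+\eta_3Y_{t_3})}\,dt.
\]
The function $\mathcal T$ is bounded, continuous and symmetric in $(\eta_1,\eta_3)$. By polarisation, it vanishes on the plane $\eta_1+\eta_2+\eta_3=0$.

On this plane, and for $t_i<t_j<t_k$, the expectation above equals
\[
\exp\Big(-\frac{\eta_i^2}2(t_j-t_i)-\frac{\eta_k^2}2(t_k-t_j)\Big).
\]
Introduce the entire functions
\[
F(r,s)=\int_{t_1<t_2<t_3}\rho(t_1)\rho(t_2)\rho(t_3)\,e^{-\frac{r^2}2(t_2-t_1)-\frac{s^2}2(t_3-t_2)}dt,\qquad D(r,s)=F(r,s)-F(s,r).
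\]
Integrate by parts in $t_2$ and sum over the six orderings of the times. The equation $\mathcal T=0$ becomes
\begin{equation}\label{D}
\eta_2^2\big(D(\eta_2,\eta_1)+D(\eta_2,\eta_3)\big)+(\eta_3^2-\eta_1^2)\,D(\eta_1,\eta_3)=0.
\end{equation}
Note that $D$ is antisymmetric, and even in each variable. We show by induction on $k\geq1$ that $D(kr,r)=0$ for all $r\neq0$. For $k=1$ this is clear. Assume it for $k$, and put
\[
D_1=D((k+1)r,r),\qquad D_2=D((k+1)r,kr).
\]
The choice $\eta=(r,-(k+1)r,kr)$ in (\ref{D}) gives $D_1+D_2=0$. The choice $\eta=(r,kr,-(k+1)r)$ gives $k^2D_2+(k^2+2k)D_1=0$. So $D_1=0$, which completes the induction. Each homogeneous part of $D$ thus vanishes on infinitely many lines through the origin, and therefore $D=0$.

By uniqueness of the Laplace transform, $\int\rho(v-s)\rho(v)\rho(v+t)\,dv$ is symmetric in $s,t>0$. In other words, the triple correlation $\int\prod_{i=1}^3\rho(v+t_i)\,dv$ is unchanged when all the $t_i$ change sign. We finish with the classical argument that triple correlations determine a function up to translation (see \cite{YI}). Taking Fourier transforms, we find that $\hat\rho(r)\hat\rho(s)\hat\rho(-r-s)$ is real. Since $\hat\rho(0)=1$, the continuous argument of $\hat\rho$ is additive near $0$, hence linear. So $e^{-it_0r}\hat\rho(r)$ is real near $0$ for some $t_0$, and it is real on all of $\R$ by analyticity. This means that a translate of $\rho$ is even. The proof of Theorem \ref{first} is complete.\qed

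\section{Proof of Theorem \ref{second}}

\subsection{\underline{Step 1}: Convergence of the solutions}

The path $U^n$ solves the equation driven by $\bZ^n$. By Theorem \ref{first} and (R3), it converges to the solution driven by the limit of $\bZ^n$. The convergence is in probability if $H>1/2$, and stable otherwise.

Let $H>1/2$. The Young solution $u$ satisfies the expansion of (R3) with respect to $\bX$, in both directions of time, with a remainder $O(|y-y'|^{5/2})$ on compact sets. Since $Y$ is $2\alpha$-H\"older, $u(Y_\cdot)$ satisfies this expansion with respect to $\bX_{Y_\cdot}$. This proves part 1. For $H<1/2$, the second level of (\ref{limit}) is $W_t$, and $\lambda_n^2=n^{H-1/2}$. As $\kappa>0$, part 3 follows. In the remaining steps $H=1/2$.

\subsection{\underline{Step 2}: Convergence in probability}

If the vector fields commute, then $U^n_t$ is a fixed continuous function of $Z^n_t-Z^n_0$, and so $U^n$ converges almost surely.

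Conversely, suppose that $U^n$ converges in probability. Its stable limit $U$ is then a function of $(X,Y)$. So $U$ is unchanged when $(W,\tilde B)$ is replaced by an independent copy $(W',\tilde B')$. The first two levels of $\bZ_t$ are $Z_t$ and $W_t+\pi_2\bX_{Y_t}$, and the others are $O(t^{3\alpha})$. Subtracting the two expansions (R3) at $s=0$, we get
\[
\kappa\sum_{i<j}[V_i,V_j](u_0)\,\big(W^{ij}_t-W'^{\,ij}_t\big)=O(t^{3\alpha})\quad\text{almost surely, as }t\to0.
\]
The left-hand side is a Brownian motion and $3\alpha>1/2$, so its covariance is zero. Since $\kappa>0$, all the brackets vanish at $u_0$.

\subsection{\underline{Step 3}: Proving (\ref{line})}

Apply (R3) to the vector fields $\partial_i+\omega_i\partial_{d+1}$ on $\R^{d+1}$, with initial value $(Z^n_0,0)\to0$. With the notation (\ref{Omega}), the line integrals converge stably to the limit of $\sum_l\Omega_{Z_{t_l}}(\bZ_{t_l,t_{l+1}})$ along uniform partitions of $[0,t]$. Let $I_t$ denote (\ref{line}). It suffices to show that $I_t-I_s-\Omega_{Z_s}(\bZ_{s,t})$ is a sum of terms which are $O(|t-s|^{5\alpha})$, either almost surely or in $L^1$, uniformly in $s<t$ in a compact interval.

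By (\ref{limit}), $\bZ_{s,t}=e^{A}\,\bX_{Y_s,Y_t}$ with $A\in\g_2\oplus\g_3\oplus\g_4$. Writing $\ell=L_t-L_s$, we have
\[
A=\int_s^t\Ad_{\bX_{Y_s,Y_r}}dW_r+\int\ell(y)\big(dB_y+[X_y-Z_s,\circ\,dB_y]\big)\quad\text{modulo }[\g_2,\g_2].
\]
The functional $\Omega_p$ is symmetric in all indices but the last, and Lie elements of degree at least 2 have zero symmetrisation. So $\Omega_p$ annihilates every product in which such an element is followed by a tensor of positive degree. In particular it annihilates $[\g_2,\g_2]$, and
\[
\Omega_{Z_s}(\bZ_{s,t})=\Omega_{Z_s}(\bX_{Y_s,Y_t})+\Omega_{Z_s}(A).
\]
For the same reason, $\Omega_p(\Ad_\bx v)=\Omega_p(\bx v)$ for $v\in\g_j$, $j\geq2$. This is the Taylor polynomial of order $4-j$ of $p'\mapsto\Omega_{p'}(v)$ at $p$, evaluated at $p+\pi_1\bx$. Hence $I_t-I_s-\Omega_{Z_s}(\bZ_{s,t})$ is the sum of the following three remainders.

\begin{enumerate}
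\item The first is $\int_{Y_s}^{Y_t}\omega(X_y)\circ dX_y-\Omega_{Z_s}(\bX_{Y_s,Y_t})$. It is almost surely $O(|t-s|^{5\alpha})$ by (R3) for $\bX$, since $\bX$ and $Y$ are H\"older of every order less than $1/2$.

\item The second is an integral against $W$ on $[s,t]$, whose integrand is bounded by $C|Z_r-Z_s|^3$. It is $O(|t-s|^{5/4})$ in $L^2$.

\item The third is $\int\ell(y)\big(F(X_y)-F_{Z_s}(X_y)\big)\circ dB_y$. Here $F=(\partial_i\partial_j\omega_k)$, and $F_p$ is its affine Taylor polynomial at $p$, whose coefficients are taken out of the integral. Condition on $Y$. Let $r$ be the length of the interval $Y([s,t])$, which supports $\ell$, and let $y_0$ be its point closest to $0$. Put $p_0=X_{y_0}$.

With $F_{p_0}$ in place of $F_{Z_s}$, the integrand is adapted on each half-line. Its It\^o integral is then $O(r\|\ell\|_{L^2})$ in $L^2$. The Stratonovich correction is $O(r^{1/2}\|\ell\|_{L^1})$, which is also $O(r\|\ell\|_{L^2})$. Next, $F_{Z_s}-F_{p_0}$ is affine, with value $O(|Z_s-p_0|^2)$ at $p_0$ and slope $O(|Z_s-p_0|)$. These coefficients multiply $\int\ell\,dB$ and $\int\ell\,(X-p_0)\circ dB$, which are $O(\|\ell\|_{L^2})$ and $O(r^{1/2}\|\ell\|_{L^2})$ in $L^2$. By the Cauchy--Schwarz inequality, the whole remainder is therefore $O(r\|\ell\|_{L^2})$ in conditional $L^1$. Finally, $E(r\|\ell\|_{L^2})=C|t-s|^{5/4}$ by scaling.
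\end{enumerate}
This proves (\ref{line}) and completes the proof of Theorem \ref{second}.\qed

\section{Proof of Lemma \ref{big}}

Put $\gamma(y)=(1+|y|)^{2H-2}$ if $H\neq1/2$, and $\gamma(y)=(1+|y|)^{-2}$ if $H=1/2$. Then
\begin{equation}\label{gamma}
\int_{-2r}^{2r}\gamma(y)\,dy\leq Cr^{2h-1},\qquad r\geq1,
\end{equation}
and $\gamma$ is integrable when $H\leq1/2$. Moreover,
\begin{equation}\label{cov}
\big|E\,(X^i_{y+u}-X^i_y)(X^i_{y'+v}-X^i_{y'})\big|\leq C(1+|u|)^3(1+|v|)^3\,\gamma(y-y').
\end{equation}
Indeed, if $|y-y'|\geq2(|u|+|v|)+1$, the left-hand side is at most $C|2H-1||u||v||y-y'|^{2H-2}$. Otherwise we bound it by $|u|^H|v|^H$, and we use $\gamma(y)\geq(1+|y|)^{-2}$.

An invariant spatial form can be written $g^y=\int\mu(du)\bigotimes_i(X_{y+u_i}-X_y)$. By Wick's formula, a joint cumulant of such products is a sum over the pairings of their factors which connect all the products. In each pairing, choose pairs that form a spanning tree. We apply (\ref{cov}) to these pairs and the Cauchy--Schwarz inequality to the others. Since the measures $\mu$ have all moments, any invariant spatial forms $g_1,\ldots,g_p$ with $p\geq2$ satisfy
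\begin{equation}\label{cum}
\big|\mathrm{cum}(g_1^{y_1},\ldots,g_p^{y_p})\big|\leq C\sum_{\text{trees on }\{1,\ldots,p\}}\ \prod_{\text{edges }\{i,j\}}\gamma(y_i-y_j).
\end{equation}
All the variables in the lemma lie in a finite sum of chaoses, so it is enough to take $q=2$.

\subsection{Proof of part 1}

By (\ref{cum}) with $p=2$, the variance is at most $C\iint|\ell(y)\ell(y')|\gamma(y-y')\,dy\,dy'$. By (\ref{gamma}), this is at most $Cr^{2h-1}\|\ell\|_{L^2}^2$.

\subsection{Proof of part 2}

For $|y|,|y'|\leq r$, expand the mean of $(\xi_y-\xi_0)\otimes g^y\otimes(\xi_{y'}-\xi_0)\otimes g^{y'}$ by Wick's formula. A pairing which joins a factor of $g^y$ to a factor of $g^{y'}$ contributes at most $Cr^{2H}\gamma(y-y')$. In any other pairing, $g^y$ and $g^{y'}$ are each joined to exactly one of the two increments of $\xi$, because each has three factors. Write $\xi_y-\xi_0=\int_0^y\xi'_v\,dv$. By (\ref{cov}) and (\ref{gamma}), each of these two pairs contributes at most $Cr^{2h-1}$. The second moment is thus bounded by
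\[
Cr^{2H}r^{2h-1}\|\ell\|_{L^2}^2+Cr^{4h-2}\|\ell\|_{L^1}^2\leq Cr^{4h-1}\|\ell\|_{L^2}^2.
\]

\subsection{Proof of part 3}

The sum equals $\sum_i\ell_i\iint_{ir<v<u<(i+1)r}[\xi'_v,g^u]\,dv\,du$. It has mean zero by Lemma \ref{sym}. The variables $\xi'_v$ and $g^u$ are centred. So the covariance of $[\xi'_v,g^u]$ and $[\xi'_{v'},g^{u'}]$ is at most
\[
C\gamma(v-v')\gamma(u-u')+C\gamma(v-u')\gamma(u-v'),
\]
plus the right-hand side of (\ref{cum}) for the four points $v,u,v',u'$. Since $\gamma$ is bounded and integrable, the integral of this bound over $(v',u')\in\R^2$ is bounded uniformly in $(v,u)$. The inequality $2|\ell_i\ell_{i'}|\leq\ell_i^2+\ell_{i'}^2$ then gives the result.

\subsection{Proof of part 4}

Decompose $g^y$ into its components in the first and third chaoses. The first one has the form $\int\mu_1(du)(X_{y+u}-X_y)$, where $\mu_1$ has all moments. Since
\[
\int_0^r(X_{y+u}-X_y)\,dy=\int_0^u(X_{r+v}-X_v)\,dv,
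\]
its integral over $y$ from $0$ to $r$ is $\Lambda X_r+O(1)$ in $L^2$, where $\Lambda=\int u\,\mu_1(du)$ is equivariant. Its contribution to $B^n_y$ is thus $\e^{1/2-H}\Lambda X_y+O(\e^{1/2})$, which tends to $\Lambda\bar X_y$ in $L^2$.

Let $\tilde g^y$ be the component in the third chaos, and let $\tilde B^n$ be its contribution to $B^n$. As $\tilde g$ is a difference of two invariant forms, (\ref{cum}) applies to it. Hence the cumulants of $\tilde B^n$ of order $p\geq3$ are $O(\e^{p/2-1})$. Its covariances converge to those of a two-sided Brownian motion $\tilde B$ with covariance
\[
\Sigma=\int_\R E(\tilde g^0\otimes\tilde g^y)\,dy.
\]
Therefore $\tilde B^n\to\tilde B$ in the finite-dimensional sense. By (P2), the convergence holds jointly with $X$, and $\tilde B$ is independent of $X$.

Finally, let $\hat\mu(\eta)=\int e^{i\eta\cdot u}\mu(du)$, where $\mu$ is the symmetric measure of $g$. By invariance, we also have $\hat\mu(\eta)=\int\prod_{j=1}^3(e^{i\eta_ju_j}-1)\,\mu(du)$. The spectral representation of $X$ then gives, for some $C_H>0$,
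\[
\frac1r\,E\Big|\int_0^r\tilde g^y\,dy\Big|^2=C_H\int_{\R^3}\Phi_r(\eta_1+\eta_2+\eta_3)\,|\hat\mu(\eta)|^2\prod_{j=1}^3|\eta_j|^{-1-2H}\,d\eta,
\]
where $\Phi_r(s)=\sin^2(rs/2)/(rs^2)$ is the Fej\'er kernel. The left-hand side tends to the trace of $\Sigma$ as $r\to\infty$. Suppose that $\langle g\rangle\neq0$. Then $\mu^\circ\neq0$ by Lemma \ref{cob}. The restriction of $\hat\mu$ to the plane $\eta_1+\eta_2+\eta_3=0$ is the Fourier transform of $\mu^\circ$, so $|\hat\mu|$ is bounded below near some point of this plane. The right-hand side therefore stays bounded away from $0$, and $\Sigma\neq0$.\qed

\end{document}
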